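\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\ub}{{\underline u}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hb}{\underline{\mathcal H}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\Uo}{\mathring U}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mor}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

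\title{The Characteristic Initial Value Problem for the 3D Compressible Euler Equations at the Sharp Sobolev Regularity and without Corner Compatibility Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the $3D$ compressible Euler equations near two transversally intersecting sound cones, for data that are of class $H^m$, $m>3$, on each cone and merely continuous across the intersection. A Lipschitz solution exists along a given portion of the cones if and only if a Riccati equation along the generators has a finite solution there. The fluid solution is unique and piecewise $C^1$, and its gradient can jump only across the material hypersurface issuing from the intersection. The range $m>3$ is optimal: for every equation of state, there are $H^3$ data that admit no Lipschitz solution. This improves the existence theorem of Speck and Yu, which requires $C^\infty$ data, bounds on $17$ derivatives, and corner compatibility conditions of all orders.

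\medskip
\noindent\textbf{Keywords:} characteristic initial value problem; energy estimates; low regularity; weak discontinuity

\noindent\textbf{Mathematics Subject Classification:} 35Q31; Secondary: 35L60, 76N10.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns compressible Euler flow, with vorticity and entropy, when the state of the fluid is prescribed on two sound cones issuing from a closed surface $S_0$. Speck and Yu \cite{SY} recently solved this characteristic initial value problem (CharIVP) in a future neighborhood of both cones. Their data must be $C^\infty$ and must obey an infinite sequence of compatibility conditions on $S_0$, and the thickness of their neighborhood is governed by norms with $N\ge17$ derivatives. We remove the compatibility conditions and determine how many derivatives are needed.

\begin{theorem}[Main results, informal version]
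The CharIVP has a unique local Lipschitz solution for all continuous data of class $H^m$ on each cone if $m>3$, but not if $m\le 3$. The solution extends along the cones exactly as far as its first transversal derivative stays finite on them.
\end{theorem}

The precise statements are Theorems \ref{T:main} and \ref{T:sharp}. We single out three features.
\begin{itemize}
\item The two cones may carry different vorticities and entropy gradients at $S_0$. The mismatch travels with the fluid as a weak discontinuity.
\item The exponent is sharp for every equation of state with positive sound speed, even for smooth cones and data that are constant to infinite order at $S_0$.
\item Smooth data give piecewise smooth solutions, on a region whose thickness is stable under small $H^m$ perturbations.
\end{itemize}

\begin{remark}[Scope]
As in \cite{SY}, the data are assumed to satisfy the constraints; for their construction see \cite{WYY}. Our proof uses no eikonal functions, and we make no claim about double-null foliations of rough solutions.
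\end{remark}

\subsection{The Equations}
The unknown $U=(p,v,s)$ consists of the pressure, velocity, and entropy. The density $\rho$ and sound speed $c$ are smooth positive functions on an open set of pairs $(p,s)$. With $B=\p_t+v^i\p_i$, the equations are
\begin{equation}\label{E:euler}
Bp+\rho c^2\p_iv^i=0,\qquad \rho Bv^i+\p_ip=0,\qquad Bs=0 .
\end{equation}
The inverse acoustical metric is $g^{-1}=-B\otimes B+c^2\sum_i\p_i\otimes\p_i$, and the vorticity is $\omega_{ij}=\p_iv^j-\p_jv^i$. By \eqref{E:euler}, $(\rho c^2)^{-1}g^{-1}dp=(\p_iv^i)B-(Bv^i)\p_i$. Taking the divergence gives
\begin{equation}\label{E:wave}
\p_\mu\big((\rho c^2)^{-1}g^{\mu\nu}\p_\nu p\big)=(\p_iv^i)^2-\p_iv^j\p_jv^i .
\end{equation}
For Lipschitz solutions this holds in distributions, as one sees by mollifying $v$ in the expression $(\p_iv^i)B-(Bv^i)\p_i$.

\subsection{The Initial Data}
\begin{definition}[Characteristic data of class $H^m$]\label{D:data}
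Let $m\ge3$ and let $S$ be a closed connected surface. Let $\iota,\underline\iota\in H^{m+1}([0,1]\times S;\R^{1+3})$ be embeddings that agree on $\{0\}\times S$. Their images $\cH,\Hb$, the \emph{faces}, are to meet only in the image $S_0$ of $\{0\}\times S$, and transversally. Let $\Uo$ be a continuous state on $\cN=\cH\cup\Hb$, of class $H^m$ on each face. On each face we require:
\begin{enumerate}
\item[(i)] The face is null for $g(\Uo)$, and the parameter in $[0,1]$ has positive derivative along its generator $L=B+c\,\ell^i\p_i$, $|\ell|=1$.
\item[(ii)] With the tangent frame $X_i=\ell^iB+c\,\p_i$, the constraint $Lp+\rho c\,X_iv^i=0$ holds.
\end{enumerate}
\end{definition}

The constraint is the one combination of the equations \eqref{E:euler} that contains only tangential derivatives. The other equations express $\p U$ on $\cN$ through the data and a single function $\lambda$:
\begin{equation}\label{E:jet}
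Bp=\lambda,\qquad \rho c\,Bv^i=\ell^i\lambda-X_ip,\qquad Bs=0,\qquad c\,\p_iU=X_iU-\ell^iBU .
\end{equation}
The resulting values of $\omega$ and $\p s$ do not involve $\lambda$. On a null face, \eqref{E:wave} contains no second transversal derivative. Inserting \eqref{E:jet}, we obtain a Riccati equation
\begin{equation}\label{E:riccati}
L\lambda=a_2\lambda^2+a_1\lambda+a_0 ,
\end{equation}
whose coefficients $a_i\in H^{m-2}$ are determined by the data. The tangent spaces of the two faces span $\R^{1+3}$ along $S_0$. Hence the data determine $dp$ there, and with it the initial value of $\lambda$. For $m>3$ we have $a_i\in L^2([0,1];C^0(S))$, so \eqref{E:riccati} is an ordinary differential equation on every generator.

\subsection{Further Context}
Rendall \cite{Re} solved the CharIVP for quasilinear wave equations near the intersection of the initial hypersurfaces. Existence near their whole union is due to Luk \cite{Lu} for the Einstein equations, and to Cabet, Chru\'sciel, and Tagne Wafo \cite{CCT} for symmetric hyperbolic systems in doubly null form, a class that excludes \eqref{E:euler}. M\"uller zum Hagen \cite{MzH} studied second-order systems with data of finite regularity. For fluids, Lisibach \cite{Li} treated spherically symmetric barotropic flow, and the general case is the subject of \cite{SY}. Continuous solutions of multidimensional systems with a jump in the gradient were constructed, at high piecewise regularity, by M\'etivier \cite{Me} and Sabl\'e-Tougeron \cite{ST}.

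\subsection{Main Theorems and Ideas of the Proof}
Lemma \ref{L:collar} provides coordinates $\Phi(u,\ub,\theta)$, with $u,\ub\ge0$ and $\theta\in S$, on the future side of $\cN$. In them, $\cH=\{u=0\}$ and $\Hb=\{\ub=0\}$. For $0<T\le1$ we put
\[
\cM_{T,\delta}=\Phi\big(\{u+\ub\le T,\ \min(u,\ub)\le\delta\}\big),\qquad \cN_T=\cM_{T,0}.
\]

\begin{theorem}[Existence, uniqueness, and structure of the solution]\label{T:main}
Consider characteristic data of class $H^m$ with $m>3$. Then \eqref{E:euler} has a Lipschitz solution $U$ on some $\cM_{T,\delta}$, $\delta>0$, with $U=\Uo$ on $\cN_T$, if and only if the solution of \eqref{E:riccati} is finite on $\cN_T$. This is always the case for small $T$. When it is the case, the following hold for a $\delta>0$ that can be kept fixed under small perturbations of the data in $H^{m+1}\times H^m$.
\begin{enumerate}
\item[(a)] Every Lipschitz solution with the same data equals $U$ near $\cN_T$.
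\item[(b)] The integral curves of $B$ from $S_0$ form a hypersurface $\Gamma$ of class $C^{1,\beta}$, for some $\beta>0$. On each side of $\Gamma$, $U$ is $C^{1,\beta}$ up to the boundary, and $\p^2U$ and $\operatorname{dist}(\cdot,\cN)\,\p^3U$ belong to $L^2$.
\item[(c)] The pressure is $C^1$. The full solution is $C^1$ if and only if the values of $(\omega,\p s)$ given by \eqref{E:jet} on the two faces agree on $S_0$.
\item[(d)] If the embeddings and the data on each face are $C^\infty$, then $U$ is $C^\infty$ up to the boundary on each side of $\Gamma$. It is then $C^l$ if and only if its one-sided derivatives of order at most $l$ agree on $S_0$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{SY} there is a smooth solution near $S_0$, so (a) and (d) show that $U$ is smooth on all of $\cM_{T,\delta}$.

\begin{theorem}[Failure at $m=3$]\label{T:sharp}
For every equation of state there are characteristic data of class $H^3$, with $S=\mathbb S^2$ and smooth embeddings, that are constant to infinite order at $S_0$ and admit no Lipschitz solution on any $\cM_{T,\delta}$, $\delta>0$.
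\end{theorem}

Solving for a transversal derivative on a null hypersurface costs two tangential ones. Thus $H^m$ data correspond to $H^{(m+1)/2}$ solutions, and the classical exponent $5/2$ would call for $m>4$, even without a discontinuity. Three ideas take us to $m>3$.

First, near $\cH$ we estimate $\p U$ after two applications of $\p_\theta$, $\p_\ub$, and $\sqrt u\,\p_u$. This norm scales like $H^3$ data and just fails to control $\p U$ in $L^\infty$. The surplus $m-3$ makes the energy in a layer of thickness $d$ decay like a power of $d$, which closes the gap. Counting one normal derivative as two tangential ones is familiar from characteristic boundary problems \cite{Gu,Se}.

Second, $\Gamma$ is too rough for us to commute with a full set of tangent vectorfields. We commute with coordinate derivatives and restore the transmission conditions by explicit corrections (Lemma \ref{L:diff}).

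Third, we write the vorticity term in the wave equation for $v$ as the divergence of a transported vectorfield, and build that vectorfield into the energy current (Lemma \ref{L:current}). The same current absorbs the corrections, and no elliptic estimate for the solution is needed. The splitting into wave and transport equations is due to Luk and Speck \cite{LS,Sp}. Our current plays the part that the identities of Abbrescia and Speck \cite{AS} play in \cite{SY}. As in \cite{CCT}, we approximate the data and iterate linear problems, which we solve by Rendall's method.

\subsection{Paper Outline}
Section \ref{S:data} prepares the data, and Section \ref{S:norms} introduces the norms. Section \ref{S:linear} solves the linearized problem. Sections \ref{S:energy} and \ref{S:apriori} contain the energy identities and the a priori estimate. The two theorems are proved in Sections \ref{S:main} and \ref{S:sharp}.

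\section{Adapted Coordinates and Smooth Approximation of the Data}\label{S:data}

Through Section \ref{S:apriori}, we assume that $\lambda$ is finite on $\cN_T$ and rescale so that $T=1$. We may suppose that $m<7/2$, and we set
\[
\alpha=m-3,\qquad \ep=\frac{\alpha}{16},\qquad \frac1r=\frac12-\frac\ep4 .
\]
On $\mathcal W=[0,1]^2\times S$, with coordinates $(u,\ub,\theta)$, let
\[
\sigma=u+\ub,\qquad z=\ub-u,\qquad \tau=\sigma-|z|=2\min(u,\ub).
\]
We identify $\cH,\Hb$ with $\{u=0\},\{\ub=0\}$. Angular derivatives $\p_\theta$ refer to a fixed finite atlas. Unless stated otherwise, $\p_\sigma$ and $\p_z$ refer to the coordinates $(\sigma,z,\theta)$. A covector is \emph{future} if it is causal and positive on $B$.

\begin{lemma}[Extension]\label{L:ext}
Let $l>3$. Continuous functions on $\cN$ that are $H^l$ on each face extend to $H^{l+1/2}(\mathcal W)$ by a bounded linear operator. The extension is smooth if the function is smooth on each face.
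\end{lemma}
\begin{proof}
Localize in $\theta$ and apply Seeley's extension in the tangential variables. Take $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=1$. The operator $E=\varphi(\ub\langle D_{u,\theta}\rangle)$ extends functions from $\Hb$ and maps $H^l$ to $H^{l+1/2}$. Using its analog for $\cH$, we reduce to a function that vanishes on $\cH$. Its restriction to $\Hb$ is then $h=uh_1$, where $h_1=\int_0^1(\p_uh)(tu,\theta)\,dt\in H^{l-1}$. We take the extension $uEh_1=Eh+[u,E]h_1$. The commutator is $\ub\varphi'(\ub\langle D\rangle)$ times a multiplier of order zero, so it maps $H^{l-1}$ to $H^{l+1/2}$.
\end{proof}

\begin{lemma}[Adapted coordinates]\label{L:collar}
The embeddings extend to a map $\Phi\in H^{m+3/2}(\mathcal W)$, smooth if they are smooth, that is a $C^2$ diffeomorphism near $\cN$. It can be chosen so that $du$ is future on $\cH$, $d\ub$ is future on $\Hb$, and $d\sigma$ is future and timelike on $\cN$.
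\end{lemma}
\begin{proof}
Extend by Lemma \ref{L:ext}. Let $L'$ be the second future null normal of the sections $\{\ub=\text{const}\}$ of $\cH$. Modulo vectors tangent to the sections, write $\p_u\Phi=aL'+a'\p_\ub\Phi$. The requirements on $\cH$, including the invertibility of $d\Phi$, amount to $a>0$ and $a'<1$. This is an open convex condition, and it holds on $S_0$, where $a'=0$. We can therefore achieve it by adding $uF(\ub,\theta)$ to $\Phi$, with $F$ smooth and zero near $\ub=0$. The other face is treated in the same way. Finally, a local diffeomorphism that is injective on a compact set is injective near it.
\end{proof}

From now on $\p$ denotes derivatives in $(u,\ub,\theta)$. The Cartesian derivatives become a frame $Y=(e_0,\dots,e_3)$ of class $H^{m+1/2}$ near $\cN$. It is convenient to allow frames that do not commute. A \emph{configuration} is a pair $(Y,\Uo)\in H^{m+1/2}\times H^m$, with $\Uo$ continuous, that satisfies (i) and (ii) of Definition \ref{D:data} with $e_0,e_i$ in place of $\p_t,\p_i$.

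Given a state $V$, the \emph{linearized system} is
\begin{equation}\label{E:lin}
Bp+\rho c^2e_iv^i=0,\qquad\rho Bv^i+e_ip=0,\qquad Bs=0,
\end{equation}
where $B,\rho,c$, and $g^{-1}=-B\otimes B+c^2\sum_i e_i\otimes e_i$ are evaluated at $V$. We write $b=B/B\sigma$. Differentiating \eqref{E:lin}, with $\omega_{ij}=e_iv^j-e_jv^i$, we find
\begin{equation}\label{E:second}
\p_\mu(g^{\mu\nu}\p_\nu p)=q,\qquad
\p_\mu(g^{\mu\nu}\p_\nu v^j-c^2\omega_{ij}e_i^\mu)=q,\qquad b\omega=q,\qquad b\,\p s=q .
\end{equation}
Here each $q$ is bilinear in $\p U$ and $(\p Y,\p V)$, with coefficients smooth in $(Y,V)$. For instance, $B^2v^j=c^2e_ie_jv^i+q$. The first equation with $V=U$ defines \eqref{E:riccati} for any configuration.

\begin{lemma}[Smooth approximation]\label{L:approx}
The given configuration is a limit of configurations with $Y$ smooth and $\Uo$ smooth on each face.
\end{lemma}
\begin{proof}
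We treat $B,e_i,p,v,s$ as independent and recover $e_0=B-v^ie_i$ at the end, using Lemma \ref{L:ext} to extend $v$. Extend all of them to $H^{m+1/2}$ and approximate by smooth functions. The null condition on $\cH$ reads $Bu=c\,(\sum_i(e_iu)^2)^{1/2}$. We restore it by subtracting from the component $Bu$ an extension of the defect, which tends to zero in $H^m$. We treat $B\ub$ on $\Hb$ likewise. The fields $X_i$ and $L$ are now smooth and do not depend on $v$.

It remains to add to $v$, on each face, a small smooth correction $w$ that vanishes on $S_0$ and restores the constraint. In terms of $W=w^iX_i$, the $j$th approximation leads to
\[
P_jW:=\dv W+\beta_j\cdot W=f_j,\qquad W\in H^m_\circ:=\{W\in H^m:W|_{S_0}=0\}.
\]
Here $\dv$ refers to a product metric, $\beta_j$ and $f_j$ are smooth, and $\beta_j\to\beta_\infty$, $f_j\to0$ in $H^{m-1}$. We work on $\cH$.

The operator $\dv:H^m_\circ\to H^{m-1}$ has a bounded right inverse $G_0$ that preserves smoothness. Indeed, solve $\Delta\phi=f$ with a Neumann condition at $\ub=0$ and a Dirichlet condition at $\ub=1$. Then subtract from $\nabla\phi$ the divergence-free field $\p_\ub A-(\dv_SA)\p_\ub$, where $A\in H^{m+1}$ is tangent to the sections and satisfies $A=0$, $\p_\ub A=\nabla\phi$ on $S_0$.

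Thus $P_\infty$ is a compact perturbation of a surjection and has closed range. Let $O_jf$ be the multiple of $\p_\ub$ that vanishes on $S_0$ and solves the ordinary differential equation $P_jO_jf=f$. Both $O_\infty f$ and $\p_\ub O_\infty f$ lie in $H^{m-1}$. Mollifying $O_\infty f$ in $\theta$ shows that the range of $P_\infty$ is dense. Hence $P_\infty$ is onto, and for large $j$ there are solutions $W_j\to0$ in $H^m_\circ$.

For finite $j$, the operator $G_j=G_0-O_j(\beta_j\cdot G_0)$ is a bounded right inverse of $P_j$ that preserves smoothness. We replace $W_j$ by $W'+G_j(f_j-P_jW')$, with $W'\in H^m_\circ$ smooth and sufficiently close to $W_j$.
\end{proof}

\begin{lemma}[The first derivatives on $\cN$]\label{L:jet}
For smooth configurations near the given one, $\lambda$ is finite on $\cN$, and it converges uniformly when the configurations converge. On each face, the values \eqref{E:jet} satisfy the following uniform bounds: $\p U$ is bounded in $L^\infty\cap H^{1+\alpha}$; its tangential derivatives are bounded in $L^\infty([0,1];H^\alpha(S))\cap C^\alpha([0,1];L^2(S))$; and $(\omega,\p s)$ is bounded in $H^{2+\alpha}$.
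\end{lemma}
\begin{proof}
The fields $L$ converge in $C^1$, the coefficients $a_i$ in $L^1C^0(S)$, and the initial values in $H^{m-3/2}(S)$. The first assertion is therefore continuous dependence for ordinary differential equations.

The transport estimate in $H^{1+\alpha}(S)$ \cite[Chapter 3]{BCD}, together with $\|\lambda^2\|_{H^{1+\alpha}}\le C\|\lambda\|_{L^\infty}\|\lambda\|_{H^{1+\alpha}}$, bounds $\lambda$ in $L^\infty H^{1+\alpha}(S)$. On $\cH$, the equation then bounds $\p_\ub\lambda$ in $L^\infty H^\alpha(S)$. By interpolation, $\p_\theta\lambda$ is bounded in $H^\alpha(\cH)\cap C^\alpha L^2(S)$, and by the equation so is $\p_\ub\lambda$. All other terms in \eqref{E:jet} are bounded in $H^{m-1}$.
\end{proof}

We now fix one such smooth configuration. Constants $C$ depend only on the given configuration, and not on the approximation. Let $\dot U$ be the value of $bU$ given by \eqref{E:jet}. It is continuous across $S_0$, because $dp$ is.

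\section{Norms and Calculus Inequalities}\label{S:norms}

The iteration takes place on
\[
\cR=\{\sigma\le1,\ \tau e^{K\sigma}\le\delta\}\subset\mathcal W,\qquad \cR^\pm=\cR\cap\{\pm z\ge0\}.
\]
A function is \emph{piecewise smooth} if it is smooth on each closed half $\cR^\pm$, and derivatives are taken on each half separately. The constants $K$ and $R\ge1$ will be fixed later. After that we take $\delta$ small, so that in particular
\begin{equation}\label{E:small}
R\,\delta^{\ep/2}\le1 .
\end{equation}
Constants $C$ never depend on $R$ or $\delta$, and in this section they do not depend on $K$. We argue on $\cR^+$, where $\tau=2u$ and $\ub\approx\sigma$; the other half is symmetric.

For $\p^I=\p_u^i\p_\ub^j\p_\theta^l$, put
\[
w_I=\sigma^{-(i+j)\ep}u^{i/2}\ub^{j/2}\le1,\qquad Z^I=w_I\p^I .
\]
We write $Z$ and $Z^2$ for the arrays of these operators with $|I|=1$ and $|I|=2$. Note that
\begin{equation}\label{E:Z}
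\sigma^{-\ep}\tau^{1/2}|\p q|+\sigma^{1/2-\ep}|\p_\ub q|+|\p_\theta q|\le C|Zq|\quad\text{on }\cR^+ .
\end{equation}
The norm of $L^a(S)$ at fixed $(\sigma,z)$ is denoted by $\|\cdot\|_a$. We define
\begin{gather*}
D[q]=\sigma^{-2\ep}\big(1+\|\p q\|_2\big)+\|Z^2q\|_2,\\
\mor{h}_\sigma=\sup_{\sigma'\le\sigma,\ d>0}d^{-\ep}\Big(\int_{\tau\le d}h(\sigma',z)^2\,dz\Big)^{1/2},\qquad
N_\sigma[f]=\mor{D[\p f]}_\sigma ,
\end{gather*}
where the integral is restricted to $\cR$. For piecewise smooth $f$, $N_\sigma[f]$ is continuous in $\sigma$ and tends to zero with $\sigma$. The letter $G$ stands for any function of $(\sigma,z)$ with $\mor G_1\le C$. We call $q$ \emph{controlled} if $|q|+\|Zq\|_r\le C$. The lemmas below also hold on $\cR\cap\{\sigma\le\sigma_*\}$, for any $\sigma_*$.

\begin{lemma}[Pointwise bounds]\label{L:sob}
Let $f$ be piecewise smooth, with $N_1[f]\le CR$, and with $|f|+|\p f|+\|Z\p f\|_r\le C$ on $\cN$. Then $\p f$ is controlled. If moreover $f=0$ on $\cH$, then
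\begin{equation}\label{E:vanish}
|Zf|+\|Z^2f\|_r\le C\sigma^{-\ep}\tau^{1/2}\quad\text{on }\cR^+ .
\end{equation}
\end{lemma}
\begin{proof}
The Gagliardo--Nirenberg inequality on $S$ gives $\|h\|_{2r-2}^{r-1}\le C\|h\|_r^{r/2}\|h\|_{H^1(S)}^{r/2-1}$. Hence
\begin{equation}\label{E:ode}
\big|\p_z\|h\|_r^{r/2}\big|\le C\|\p_zh\|_2\,\|h\|_{H^1(S)}^{r/2-1}.
\end{equation}
Write $D=D[\p f]$. By H\"older's inequality, $\int_{\tau\le d}D^{r/2}dz\le C(Rd^{1/2+\ep/2})^{r/2}$. Summing over dyadic intervals, we also get $\int_{\tau\le d}\tau^{-1/2}D^{r/2}dz\le C(Rd^{3\ep/4})^{r/2}$.

For $h=Z\p f$ we have $\|\p_zh\|_2\le C\tau^{-1/2}D$ and $\|h\|_{H^1(S)}\le CD$. Integrating \eqref{E:ode} from $\cN$ and using \eqref{E:small}, we obtain $\|Z\p f\|_r\le C$. Then $\|\p_z\p f\|_r\le C\tau^{-1/2}$ by \eqref{E:Z}. So $\p f$ is bounded in $W^{1,r}(S)\subset L^\infty(S)$.

The terms of \eqref{E:vanish} that contain $\p_u$ are now bounded as claimed. If $\p^I$ does not contain $\p_u$, then $h=\p^If$ vanishes on $\cH$, and $w_I$ is comparable to a function of $\sigma$ alone. For $|I|=2$ we have $w_I(\|\p_zh\|_2+\|h\|_{H^1(S)})\le CD$, so \eqref{E:ode} gives $\|Z^If\|_r\le CR\tau^{1/2+\ep/2}\le C\tau^{1/2}$. For $|I|=1$, integration in $z$ gives $\|Z^If\|_r\le C\tau$. The embedding of $W^{1,r}(S)$ finishes the proof.
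\end{proof}

\begin{lemma}[Products]\label{L:prod}
If $\|h\|_r\le C$, then $\|hZq\|_2\le\eta D[q]+C_\eta\|\p q\|_2$ for every $\eta>0$. A smooth function $F$ of controlled quantities $q_i$ is controlled, and $D[F]\le C\sum_iD[q_i]$.
\end{lemma}
\begin{proof}
The first claim follows from H\"older's inequality and the compact embedding $H^1(S)\subset L^{4/\ep}(S)$. For the second, apply the chain rule and take $h=Zq_i$.
\end{proof}

\begin{lemma}[Transported quantities]\label{L:transport}
Let $\p_\sigma\kappa=q$, where $q$ is controlled and $\mor{D[q]}_1\le CR$. Suppose that $\kappa|_{\cN}$ is bounded in $H^{2+\alpha}$ on each face. Then
\begin{equation}\label{E:transport}
|\kappa|+\|\p\kappa\|_r\le C,\qquad\|Z\p\kappa\|_2\le G,\qquad\|\p^2\kappa\|_2\le G+C\sigma^\ep\tau^{-1/2}.
\end{equation}
In particular $D[\kappa]\le G$, and $\|\p\kappa\,\p\kappa'\|_2\le G$ for any two such quantities.
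\end{lemma}
\begin{proof}
Let $\p_*$ denote $\p_\ub$ or $\p_\theta$. On $\cH$, $\p_*\kappa$ is bounded in $L^\infty L^r(S)$. Also $\|\p_*^2\kappa\|_2$ has $L^2$ norm at most $Cd^\alpha$ on intervals of length $d$, by the one-dimensional embedding $H^\alpha\subset L^{2/(1-2\alpha)}$.

By \eqref{E:Z}, $\|\p_*q\|_r\le C\sigma^{-1/2}$ and $\|\p_*^2q\|_2\le C\sigma^{2\ep-1}D[q]$. We integrate in $\sigma$ from $\cH$, over an interval of length at most $\delta$. This gives $\|\p_*\kappa\|_r\le C$ and, by Minkowski's inequality, $\mor{\|\p_*^2\kappa\|_2}_1\le C+CR\delta^{2\ep}\le C$. Since $\p_u\kappa=2q-\p_\ub\kappa$, we have
\[
|Z\p\kappa|\le C(|\p_*^2\kappa|+|Zq|),\qquad|\p^2\kappa|\le C(|\p_*^2\kappa|+|\p q|),
\]
and \eqref{E:transport} follows. Finally, $\|\p\kappa\,\p\kappa'\|_2\le C\|\p\kappa\|_r\|\p\kappa'\|_{H^1(S)}$.
\end{proof}

\section{The Linearized Problem}\label{S:linear}

\begin{definition}[Trial states]
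A \emph{trial state} is a continuous, piecewise smooth $\bar V$ on $\cR$ such that $\bar V=\Uo$ and $\p_\sigma\bar V=\dot U$ on $\cN$, and
\begin{equation}\label{E:trial}
N_\sigma[\bar V]^2\le\mathcal G(\sigma):=C_2\exp(C_1\sigma^{2\ep}/\ep),\qquad0<\sigma\le1 .
\end{equation}
The constants $C_2\ge C_1$ are chosen in Section \ref{S:apriori}, and $R^2:=\mathcal G(1)$.
\end{definition}

\begin{lemma}[A first trial state]\label{L:first}
Trial states exist if $C_2\ge C$.
\end{lemma}
\begin{proof}
On each half use the coordinates $(\tau,y)$, $y=(z,\theta)$. Extend $\dot U|_{\pm z\ge0}$ across the ends of the interval by Seeley's operator, localize in $\theta$, and apply the Euclidean heat flow for time $\tau$. This gives smooth functions $H^\pm(\tau,y)$ equal to $\dot U$ at $\tau=0$. Set
\[
h=H^\pm(\tau,z,\theta)-H^\pm(\tau,0,\theta)+H^+(\tau,0,\theta)\quad\text{on }\cR^\pm,\qquad \bar V=\Uo(y)+\tau h .
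\]
Then $\bar V$ is continuous and has the required values on $\cN$. By Lemma \ref{L:jet}, translation by $y'$ changes $\p_y\dot U$ by $O(|y'|^\alpha)$ in $L^\infty_zL^2_\theta$. Therefore $\|\p_\tau^j\p_y^lh\|_2\le C+C\tau^{(1+\alpha-2j-l)/2}$. It follows that $D[\p(\tau h)]\le C\tau^{(\alpha-1)/2-2\ep}\le G$. Also $D[\p\Uo]\le G$, by the first paragraph of the proof of Lemma \ref{L:transport}.
\end{proof}

Fix a trial state. Lemma \ref{L:sob} gives $|\p\bar V|\le C$. We regard $\cR$ as a Lagrangian domain and define the flow map by
\[
\p_\sigma\Theta=b\big(Y(\Theta),\bar V\big),\qquad\Theta=\mathrm{id}\ \text{ on }\cN .
\]
It is continuous and piecewise smooth, and it preserves $\sigma$.

Let $\Theta_0$ be the flow from $\cN$ of the $C^1$ field $b_0$ built from a fixed extension of $\Uo$. Since $b_0\tau\ge1/C$ near $\cN$, this is a bi-Lipschitz map onto a neighborhood of $\cN$. The differentials of $\Theta$ and $\Theta_0$ agree on $\cN$ and have bounded $\sigma$-derivatives, so they differ by $O(\delta)$. Hence $\Theta$ is uniformly bi-Lipschitz onto its image $\Omega$, which contains $\{\sigma\le1,\ \tau\le\delta e^{-K}/C\}$. Moreover $u\circ\Theta\approx u$ and $\ub\circ\Theta\approx\ub$.

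We write $\bar f=f\circ\Theta$ for functions $f$ on $\Omega$, and we set
\[
V=\bar V\circ\Theta^{-1},\qquad\zeta=z\circ\Theta^{-1},\qquad\Gamma=\{\zeta=0\},\qquad n=d\zeta\big/\sqrt{g^{-1}(d\zeta,d\zeta)} .
\]
The covector $n$ annihilates $B$ and is continuous across $\Gamma$.

Consider the concave homogeneous function $\xi\mapsto\xi(B)-c(\sum_i\xi(e_i)^2)^{1/2}$. It is at least $1/C$ at $d\sigma$. At $d(\sigma-|\zeta|)$ it vanishes on $\cN$ and is Lipschitz along the flow. We can therefore fix $K$, independently of $R$, so that
\begin{equation}\label{E:time}
\hat\tau:=(\sigma-|\zeta|)e^{K\sigma}\quad\text{has future differential on }\Omega .
\end{equation}

We use the following result \cite{Ra,Gu,Se}. \emph{Consider a linear symmetric hyperbolic system with smooth coefficients, whose boundary matrix has constant rank on the boundary, with a smooth maximal nonnegative boundary condition. For a smooth compactly supported source, there is a solution that is smooth up to the boundary and vanishes in the past.} By finite speed of propagation, this applies on $\R_\sigma\times[0,\infty)\times S$. Square brackets denote jumps across $\Gamma$.

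\begin{proposition}[Piecewise smooth solutions]\label{P:linear}
The system \eqref{E:lin} has a continuous, piecewise smooth solution $U$ on $\Omega$ with $U=\Uo$ on $\cN$. Its pressure is $C^1$, and $\p U$ takes the values \eqref{E:jet} on $\cN$.
\end{proposition}
\begin{proof}
Divide the first equation by $\rho c^2$. The system becomes symmetric, with a symbol $\cA(\xi)$ that is nonnegative for future $\xi$ and positive if $\xi$ is also timelike. On a face, the kernel of $\cA(d\tau)$ is spanned by $\Xi=(\rho c,\ell,0)$, and $\Xi\cdot\cA(\xi)\Xi=2\rho\,\xi(L)$.

Pull the system back to $\cR^\pm$, and seek formal solutions $\sum_j\tau^jU_j^\pm(z,\theta)$ with $U_0^\pm=\Uo$. The equation at order $\tau^j$ determines $U_{j+1}^\pm$ modulo $\Xi$, provided its $\Xi$-component is satisfied. For $j=0$ that component is the constraint. For $j\ge1$ it is a linear transport equation along $L$ for the coefficient $\lambda_j^\pm$ of $\Xi$ in $U_j^\pm$. The values of $\lambda_j^\pm$ on $S_0$ are free.

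Let $\nu$ be the Euclidean unit vector proportional to $(n(e_i))_i$. We impose
\begin{equation}\label{E:transmission}
[p]=0,\qquad\nu\cdot[v]=0 .
\end{equation}
At order $\tau^j$, these conditions prescribe $\lambda_j^+-\lambda_j^-$ and $(\nu\cdot\ell^+)\lambda_j^+-(\nu\cdot\ell^-)\lambda_j^-$ on $S_0$. The numbers $\nu\cdot\ell^\pm$ have opposite signs, because the two generators point to opposite sides of $\Gamma$. So the formal solution exists.

By Borel's lemma, there is a piecewise smooth function that solves the system to infinite order on $\cN$. After a correction that is flat at $\tau=0$, it satisfies \eqref{E:transmission} exactly. Extend its error by zero to $\tau<0$, and then smoothly with compact support. Normalize the equations on each side so that the quadratic form of $\cA(dz)$ at $z=0$ is $2p\,\nu\cdot v$. Extend the coefficients to $\R\times\R_\pm\times S$, keeping this form and the positivity of $\cA(d\sigma)$.

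Reflecting $z$ on one side gives a boundary problem whose boundary matrix has rank four and two negative eigenvalues. The boundary form vanishes on the subspace \eqref{E:transmission}, which has codimension two and is thus maximal nonnegative. The quoted result removes the error. The correction vanishes for $\tau\le0$, by the energy inequality in that region, since $\cA(d\tau)\ge0$ on $\cN$.

On $\Gamma$ we have $B[s]=0$, and $\rho B[v^i]=-[e_ip]$ is parallel to $\nu$. Hence $B|[v]|^2=0$. So $U$ is continuous, and then $[dp]=0$. In particular, $Bp$ has the prescribed value on $S_0$. On each face, the first equation of \eqref{E:second} is a linear transport equation for $Bp$. Since $\p V$ takes the values \eqref{E:jet}, $\lambda$ solves this equation too. Thus $Bp=\lambda$ on $\cN$.
\end{proof}

\section{Energy Identities across the Material Hypersurface}\label{S:energy}

\begin{definition}[Pairs]
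A \emph{pair} $(\psi,k)$ consists of a piecewise smooth function and vectorfield on $\Omega$ such that $\psi$ and $n_\mu J^\mu$ are continuous across $\Gamma$, where $J^\mu=g^{\mu\nu}\p_\nu\psi+k^\mu$. Its \emph{source} is $f=\p_\mu J^\mu$.
\end{definition}

The \emph{basic pairs} are $(p,0)$ and $(v^j,-c^2\omega_{ij}e_i)$, and their sources are given by \eqref{E:second}. To see that the second is a pair, note that $n_\mu J^\mu=c^2n(e_i)e_jv^i$. We have $[e_jv^i]=n(e_j)a^i$ for some $a$, and $n(e_i)a^i=[e_iv^i]=-[Bp]/(\rho c^2)=0$.

\begin{lemma}[The energy current]\label{L:current}
For a pair and a large constant $M$, let
\[
\cJ^\mu=-J^\mu\,b\psi+b^\mu\big(\tfrac12g^{-1}(d\psi,d\psi)+k^\nu\p_\nu\psi+M|k|^2\big),\qquad \mathsf e=|\p\psi|+|k| .
\]
Then $n_\mu\cJ^\mu$ is continuous across $\Gamma$, and
\begin{equation}\label{E:div}
|\p_\mu\cJ^\mu|\le C\,\mathsf e\,(\mathsf e+|f|+|bk|).
\end{equation}
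We have $\cJ(\xi)\ge0$ for future $\xi$, and $\cJ(d\sigma)\approx\mathsf e^2$. The flux through $\cN$ is at most $C(|\p_{\rm tan}\psi|^2+|k|^2)$. Moreover,
\begin{equation}\label{E:Ju}
\cJ(du)\le C\big(|\p_\ub\psi|^2+|\p_\theta\psi|^2+|k|^2+u|\p\psi|^2\big),
\end{equation}
and likewise with $u$ and $\ub$ exchanged.
\end{lemma}
\begin{proof}
The first claim holds because $b$ is tangent to $\Gamma$. In the divergence, the terms $\mp J^\mu b(\p_\mu\psi)$ cancel, which leaves \eqref{E:div}. If $\xi(b)>0$, write $d\psi=\eta+a\xi$ with $\eta(b)=0$. Expanding gives
\[
\cJ(\xi)=\xi(b)\big(\tfrac12g^{-1}(\eta,\eta)+\eta(k)+M|k|^2-\tfrac12a^2g^{-1}(\xi,\xi)\big).
\]
Here $g^{-1}(\eta,\eta)\approx|\eta|^2$, and $\eta=d\psi$ on $\ker\xi$. This proves the statements about the fluxes. It also proves \eqref{E:Ju} for small $u$, where $bu\ge1/C$ and $|g^{uu}|\le Cu$. Elsewhere \eqref{E:Ju} is trivial.
\end{proof}

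To keep track of commuted quantities we use two families of classes. Let $\cQ_0$ consist of the smooth functions of $\theta$, $Y$, $V$, $\p Y$, $\p V$, $\p U$, and $(\p\Theta)\circ\Theta^{-1}$. Let $\cK_0\subset\cQ_0$ consist of the smooth functions of $\theta$, $Y$, $V$, $\omega$, $\p s$, and $(\p\Theta)\circ\Theta^{-1}$. Thus $g,b,n\in\cK_0$.

Let $\cQ_l$ consist of the finite sums of products of derivatives of elements of $\cQ_0$, of total order at most $l$. For $l\ge1$, form the same sums from $\cK_0$ and add $\cQ_{l-1}$ to obtain $\cK_l$. By \eqref{E:second} and the equation for $\Theta$, we have $b\cK_0\subset\cQ_0$. Consequently
\begin{equation}\label{E:classes}
b\cK_l\subset\cQ_l,\qquad\p\cK_l\subset\cK_{l+1},\qquad\cK_0\cK_l\subset\cK_l .
\end{equation}

\begin{lemma}[Differentiating a pair]\label{L:diff}
Let $(\psi,k)$ be a pair and $\p_a$ a coordinate derivative. Raise indices with $g$. Then
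\begin{align*}
\psi'&=\p_a\psi+n_an_\nu k^\nu,\\
k'^\mu&=\p_ak^\mu+(\p_ag^{\mu\nu})\p_\nu\psi-g^{\mu\nu}\p_\nu(n_an_\gamma k^\gamma)-\p_\nu\big(n_a(n^\nu k^\mu-n^\mu k^\nu)\big)-n_an^\mu f
\end{align*}
is a pair with source $f'=\p_af-\p_\mu(n_an^\mu f)$. Starting from a basic pair $(\phi,k)$, $l=|I|$ such steps give a pair $(\p^I\phi+E,k_*)$ with source $f_*$, where $E\in\cK_{l-1}$, $k_*\in\cK_l$, and $f_*\in\cQ_l$.
\end{lemma}
\begin{proof}
The covector $\xi=d\psi+(n_\nu k^\nu)n$ is continuous, since it agrees with $d\psi$ on $T\Gamma$ and $n^\mu\xi_\mu=n_\mu J^\mu$. So $\psi'=\xi_a$ is continuous. The antisymmetric array
\[
F^{\nu\mu}=\delta_a^\nu J^\mu-\delta_a^\mu J^\nu-n_a(n^\nu k^\mu-n^\mu k^\nu)
\]
has the continuous contraction $F^{\nu\mu}n_\mu=\delta_a^\nu\,n_\mu J^\mu-n_a\xi^\nu$.

Let $h$ be a smooth defining function of $\Gamma$. Then $\p_\mu h\,\p_\nu F^{\nu\mu}$ is the divergence of the vectorfield $F^{\nu\mu}\p_\mu h$. This field is tangent to all level sets of $h$, so its divergence on $\Gamma$ depends only on its values on $\Gamma$. Hence
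\[
J'^\mu=\p_\nu F^{\nu\mu}+(\delta_a^\mu-n_an^\mu)f
\]
has continuous normal component. Its divergence is $f'$, and $J'-g^{-1}d\psi'=k'$. The last assertion follows by induction from \eqref{E:classes}.
\end{proof}

\section{The A Priori Estimate}\label{S:apriori}

\begin{proposition}[The iteration preserves trial states]\label{P:apriori}
For suitable $C_1,C_2$ and small $\delta$, the function $\bar U=U\circ\Theta$ of Proposition \ref{P:linear} is a trial state, and $N_1[\Theta]\le C$.
\end{proposition}

\begin{proof}
By continuity in $\sigma$, we may assume that $N_\sigma[\bar U],N_\sigma[\Theta]\le2R$ on the interval considered, provided that we improve both bounds to $R$. By Lemmas \ref{L:jet} and \ref{L:sob}, and since $H^\alpha(S)\subset L^r(S)$, the quantities $\p\bar U,\p\bar V,\p\Theta$ are controlled. We again work on the $+$ side.

\step{Step 1: Change of variables.}
For $q$ on $\Omega$, we compute derivatives in $\Omega$ and compose with $\Theta$ before taking norms. Apply \eqref{E:vanish} to the components of $\Theta-\mathrm{id}$, and use \eqref{E:Z}. The chain rule gives
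\begin{equation}\label{E:chain}
Z\bar q=\mathsf M\,Zq,\qquad|Z^2\bar q-(\mathsf M\otimes\mathsf M)Z^2q|\le h|Zq|,\qquad|\mathsf M|+\|h\|_r\le C .
\end{equation}
The matrix $\mathsf M$ is $\p\Theta$ with its rows multiplied by the weights at a point and its columns divided by the weights at the image point. So $|\det\mathsf M|\ge1/C$, and $\mathsf M^{-1}$ is bounded. Hence $q$ is controlled if and only if $\bar q$ is, and $D[q]\approx D[\bar q]$ by Lemma \ref{L:prod}.

On the level sets of $\sigma$, $Y$ is bounded in $H^m$. This implies $D[\p Y]\le G$. It also implies that $\p Y$ is controlled, because $H^1$ functions in three dimensions have $L^4$ traces on Lipschitz graphs. By Lemma \ref{L:prod}, we may now apply Lemma \ref{L:transport} to $\p_\sigma\p\Theta=\p\bar b$. This gives $D[\p\Theta]\le G$, that is, $N_\sigma[\Theta]\le C$.

Put
\[
\mathbf D=G+D[\p\bar U]+D[\p\bar V],\qquad\mathbf N_\sigma=1+N_\sigma[\bar U]+N_\sigma[\bar V].
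\]
We have the following facts.
\begin{enumerate}
\item[(F1)] Every $q\in\cQ_0$ is controlled. Also $D[q]+\|hZq\|_2\le C\mathbf D$ whenever $\|h\|_r\le C$.
\item[(F2)] Every $\kappa\in\cK_0$ satisfies the conclusions of Lemma \ref{L:transport}.
\item[(F3)] The function $g^{uu}$ satisfies \eqref{E:vanish}.
\end{enumerate}
Here (F1) follows from Lemma \ref{L:prod}. For (F2), Lemma \ref{L:transport} applies to $\bar\kappa$ by (F1), \eqref{E:classes}, and Lemma \ref{L:jet}. The extra terms $\p^2\Theta\,\p\bar\kappa$ from the chain rule are bounded by $G$. Finally, (F3) follows from Lemma \ref{L:sob} and \eqref{E:chain}, since $g^{uu}=0$ on $\cH$.

\step{Step 2: The commuted pairs.}
We estimate $w\,\p\p^I\phi$, for a basic pair $(\phi,k)$, in three cases:
\[
\text{(A) }\phi=p,\ |I|=1,\ w=\sigma^{-2\ep};\qquad
\text{(B) }\phi=p,\ |I|=2,\ w=w_I;\qquad
\text{(C) }\phi=v^j,\ \p^I=\p_\theta^2,\ w=1 .
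\]
Apply Lemma \ref{L:diff}, taking angular derivatives last. Let $\chi$ be a smooth function of $z/\sigma$ that equals one near $\Gamma$ and is supported in a zone $\mathcal Z$ on which $u\approx\ub\approx\sigma$. We use the pair
\[
\psi=\p^I\phi+\chi E,\qquad\hat k=(1-\chi)\p^Ik+\chi k_* .
\]
With $f_0=\p_\mu(g^{\mu\nu}\p_\nu\p^I\phi+\p^Ik^\mu)$ and $\mathsf z=|\p E|+\sigma^{-1}|E|+|k_*-\p^Ik|$, its source $f$ satisfies
\begin{equation}\label{E:glue}
|f|+|b\hat k|\le|f_0|+|b\p^Ik|+C1_{\mathcal Z}\big(|f_*|+|bk_*|+\sigma^{-1}\mathsf z\big).
\end{equation}

\step{Step 3: The sources.}
We first claim that
\begin{equation}\label{E:naive}
\|wf_0\|_2+\|w\,b\p^Ik\|_2\le C\sigma^{-1/2}\mathbf D .
\end{equation}
In case (A), $f_0\in\cQ_1$ and (F1) suffices. In the other cases, $w|f_0|$ is bounded by terms $|Z^2q|$ with $q\in\cQ_0$, and by the commutator terms
\[
|Zg^{\mu\nu}|\,|Z\p_\mu\p_\nu\phi|+|Z^2g^{\mu\nu}|\,|\p_\mu\p_\nu\phi| .
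\]
If $(\mu,\nu)\ne(u,u)$, one of the two derivatives is $\p_\ub$ or $\p_\theta$. Then \eqref{E:Z} bounds these terms by $C\sigma^{-1/2}(|Z^2\p\phi|+h|Z\p\phi|)$, with $\|h\|_r\le C$. If $\mu=\nu=u$, the same bound follows from (F3) and \eqref{E:Z}. Now apply (F1). The term $b\p^Ik$ occurs only in case (C), where
\[
|b\p_\theta^2k|\le|\p_\theta^2(bk)|+C|\p_\theta\p k|+C|\p_\theta^2b||\p k| .
\]
This is covered by (F1) and (F2), and \eqref{E:naive} follows.

On $\mathcal Z$ every derivative is bounded by $C\sigma^{\ep-1/2}Z$. Since $f_*,bk_*\in\cQ_{|I|}$, (F1) gives
\begin{equation}\label{E:zone1}
\|1_{\mathcal Z}\,w(|f_*|+|bk_*|)\|_2\le C\sigma^{2\ep-1}\mathbf D .
\end{equation}
We next claim that
\begin{equation}\label{E:zone2}
\|1_{\mathcal Z}\,w\,\mathsf z\|_2\le G+C\sigma^{\ep-1/2}.
\end{equation}
In case (A), $E=0$ and $k_*\in\cQ_0$ is bounded. In the other cases, $\p E$ and $k_*-\p^Ik$ lie in $\cK_2$, so they obey the bound by (F1) and (F2). For the remaining term it is enough to show that $\|1_{\mathcal Z}wE\|_2\le C\sigma^{1-2\ep}$.

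Let $\p_a$ be the last derivative taken, and let $E_1\in\cK_0$ and $k'\in\cK_1$ be the correction and the vectorfield after the first step. Then $E=\p_aE_1+n_an_\nu k'^\nu$. If $\p_a$ is not angular, we are in case (B) with $w\le\sigma^{1-2\ep}$, $E_1=0$, and $k'$ bounded. If $\p_a$ is angular, then $n_a$ and $E_1$ are elements of $\cK_0$ that vanish on $\cN$. Integration along $b$ gives $|n_a|+\|\p_aE_1\|_r\le C\tau$, while $\|k'\|_r\le C$. This proves \eqref{E:zone2}.

Fix $0<d\le\delta$, and let $\Sigma_\sigma$ be the level set of $\sigma$ in $\{\hat\tau\le d\}$. It meets $\mathcal Z$ only if $\sigma\le Cd$. From \eqref{E:glue}--\eqref{E:zone2} we obtain
\begin{align}
\|1_{\mathcal Z}\,w\,\mathsf z\|_{L^2(\Sigma_\sigma)}&\le C\sigma^\ep1_{\sigma\le Cd},\label{E:corr}\\
\|w(|f|+|b\hat k|)\|_{L^2(\Sigma_\sigma)}&\le C\sigma^{2\ep-1}d^\ep\mathbf N_\sigma+C\sigma^{\ep-1}1_{\sigma\le Cd}.\label{E:source}
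\end{align}

\step{Step 4: Making the initial flux small.}
On $\cN\setminus S_0$ we have $\chi=0$. On each face where $w$ does not vanish identically, $\psi$ is bounded in $H^{1+\alpha}$ and $\hat k$ in $H^\alpha$. This follows from Lemma \ref{L:jet}, because in cases (B) and (C) the derivatives in $\p^I$ are tangent to such a face. When both faces count, $\psi$ is $\p p$ or $\p_\theta^2\phi$, and it is continuous across $S_0$. Since $\alpha<1/2$, we may regard these values as functions of $(z,\theta)$ in $H^{1+\alpha}\times H^\alpha$ on $[-1,1]\times S$.

Mollify them at scale $d^{1/12}$, and call the results $\psi_0(z,\theta)$ and $k_0(z,\theta)$. Then $\|\psi_0\|_{C^2}+\|k_0\|_{C^1}\le Cd^{-1/4}$. By Hardy's inequality $\||z|^{-2\ep}h\|_{L^2}\le C\|h\|_{H^{2\ep}}$,
\[
\big\|w\big(|\p_{\rm tan}(\psi-\psi_0)|+|\hat k-k_0|\big)\big\|_{L^2(\cN)}\le Cd^{(\alpha-2\ep)/12}\le Cd^\ep .
\]
We pass to the pair $(\psi-\psi_0,\hat k-k_0)$. This changes $\mathsf e$, $f$, and $b\hat k$ by $O(d^{-1/4})$. Such terms are harmless, because
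\begin{equation}\label{E:harmless}
\|\sigma^{-2\ep}d^{-1/4}\|_{L^2(\Sigma_\sigma)}\le Cd^{1/4-2\ep}\le Cd^\ep .
\end{equation}
In particular \eqref{E:source} persists, and $\|w\mathsf e\|_{L^2(\Sigma_\sigma)}\le Cd^\ep\mathbf N_\sigma$.

\step{Step 5: The energy estimate.}
Let $\varphi(\theta)\ge0$ be a cutoff for the chart in use. Apply the divergence theorem to $\varphi w^2\cJ$ on the part of $\{\hat\tau\le d\}$ between $\Sigma_{\sigma_0}$ and $\Sigma_\sigma$, and let $\sigma_0\to0$. The energy on $\Sigma_{\sigma_0}$ tends to zero by \eqref{E:corr}. There is no contribution from $\Gamma$, and the flux through $\{\hat\tau=d\}$ is nonnegative by \eqref{E:time}.

It remains to bound $\cJ(d(\varphi w^2))$ from above. The power of $\sigma$ in $w^2$ gives a nonpositive term, and $\varphi$ gives at most $Cw^2\mathsf e^2$. A factor $u$ occurs only in case (B), with $\p^I=\p_u\p^{I'}$. By \eqref{E:Ju} it contributes at most
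\begin{equation}\label{E:weight}
C\sigma^{-2\ep}\big(|Z\p_u\p_\ub p|^2+|Z\p_\theta\p_up|^2+d^{-1/2}\big)+Cw^2\mathsf e^2+C\sigma^{-1}1_{\mathcal Z}w^2\mathsf z^2 .
\end{equation}
We have $|g^{u\ub}|\ge1/C$, $|g^{uu}|\le Cu$, and $|g^{\ub\ub}|\le C\ub$. Solving the wave equation for $\p_u\p_\ub p$ therefore gives
\[
|Z\p_u\p_\ub p|\le C(|Z^2\p p|+|\p^2p|+|Zq|),\qquad q\in\cQ_0 .
\]
By \eqref{E:corr} and \eqref{E:harmless}, the integral of \eqref{E:weight} over $\Sigma_\sigma$ is at most $C\sigma^{2\ep-1}(d^{2\ep}\mathbf N_\sigma^2+1_{\sigma\le Cd})$. A factor $\ub$ is treated in the same way.

Let $\mathcal E=\sup_{\sigma'\le\sigma}\|\sqrt\varphi\,w\mathsf e\|_{L^2(\Sigma_{\sigma'})}$ and $\mathcal I=1+\int_0^\sigma t^{2\ep-1}\mathbf N_t^2\,dt$. Collecting terms, and using \eqref{E:div} and \eqref{E:source}, we find
\[
\mathcal E^2\le Cd^{2\ep}\mathcal I+C\mathcal E\,d^\ep\mathcal I^{1/2}.
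\]
Thus $\mathcal E\le Cd^\ep\mathcal I^{1/2}$. We remove $\chi E$ and $\psi_0$ by \eqref{E:corr} and \eqref{E:harmless}. As $d\le\delta$ is arbitrary, we have shown that
\begin{equation}\label{E:main}
\mor{D[\p p]+\|\p\p_\theta^2v\|_2}_\sigma^2\le C\mathcal I .
\end{equation}

\step{Step 6: The remaining derivatives.}
By (F2), $D[\p s]\le G$. The quantities $\p_\theta v$, $Bv$, $e_iv^i$, and $\omega$ determine $\p v$. Indeed, if the first two vanish, then $dv^j=a^j\xi$ with $\xi\neq0$ and $\xi(B)=0$, and the last two give the scalar and vector products of $a$ with $(\xi(e_i))_i\ne0$. By \eqref{E:lin}, $\p v$ is thus a linear function of $(\p_\theta v,\p p,\omega)$, with coefficients smooth in $(Y,V)$.

These coefficients have bounded derivatives, and their $Z^2$-derivatives are bounded in $L^r(S)$. Apply $\p_\theta$ and then $\p$ to the relation. Since $\|\p_\theta\p U\|_r\le C$, we get $\sigma^{-2\ep}\|\p^2v\|_2\le CD[\p p]+G$. Applying $Z^2$ and $Z\p_\theta$ instead, we get
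\begin{align*}
\|Z^2\p v\|_2&\le C\|Z\p_\theta\p v\|_2+CD[\p p]+G,\\
\|Z\p_\theta\p v\|_2&\le C\|\p\p_\theta^2v\|_2+CD[\p p]+G .
\end{align*}
By Step 1, $D[\p\bar U]\le CD[\p U]+G$. So \eqref{E:main} gives
\[
N_\sigma[\bar U]^2\le C_1+C_1\int_0^\sigma t^{2\ep-1}\big(N_t[\bar U]^2+N_t[\bar V]^2\big)\,dt ,
\]
with $C_1$ independent of $R$ and $\delta$. Since $\mathcal G(\sigma)=C_2+2C_1\int_0^\sigma t^{2\ep-1}\mathcal G(t)\,dt$, Gr\"onwall's inequality yields $N_\sigma[\bar U]^2\le\mathcal G(\sigma)$ for $C_2\ge C_1$. We take $C_2$ so large that Lemma \ref{L:first} applies and $N_\sigma[\Theta]\le R$. This improves both bootstrap assumptions. The conditions on $\cN$ hold by Proposition \ref{P:linear}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:main}

We now prove Theorem \ref{T:main}.

\step{Uniqueness.}
Let $U,U'$ be Lipschitz solutions of \eqref{E:lin} with Lipschitz coefficient states $V,V'$, all four equal to $\Uo$ on $\cN$. As for \eqref{E:time}, the function $\tau e^{K'\sigma}$ has future differential on
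\[
\cM'=\{\sigma\le1,\ \tau e^{K'\sigma}\le\delta'\}
\]
if $K'$ is large and $\delta'$ is small, in terms of the Lipschitz bounds. Let $\|\cdot\|_{(\sigma)}$ be the $L^2$ norm on a level set of $\sigma$ in $\cM'$. The energy inequality for the symmetric system gives
\begin{equation}\label{E:difference}
\|U-U'\|_{(\sigma)}\le C\int_0^\sigma\|V-V'\|_{(t)}\,dt .
\end{equation}
Taking $V=U$ and $V'=U'$ proves (a).

\step{Existence for smooth configurations.}
Start from Lemma \ref{L:first}. Given $\bar V^{(j)}$, with flow $\Theta^{(j)}$, let $U^{(j+1)}$ solve the linearized problem, and put $\bar V^{(j+1)}=U^{(j+1)}\circ\Theta^{(j)}$. By Proposition \ref{P:apriori}, all of these are trial states. Their domains $\Omega$ contain a fixed region $\cM'$, in which backward flow lines remain until they reach $\cN$.

Let $d_j=\|V^{(j+1)}-V^{(j)}\|_{(\sigma)}$. At a point $\Theta^{(j+1)}(x)\in\cM'$, the Lipschitz bound for $U^{(j+1)}$ gives
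\[
|V^{(j+1)}-U^{(j+1)}|\le C|\Theta^{(j)}(x)-\Theta^{(j+1)}(x)| .
\]
By Gr\"onwall's inequality, the right side is at most $C$ times the integral of $|V^{(j+1)}-V^{(j)}|$ along the backward flow line of $V^{(j+1)}$. Together with \eqref{E:difference}, this gives $d_j(\sigma)\le C\int_0^\sigma(d_j+d_{j-1})\,dt$. Hence $V^{(j)}$ and $U^{(j)}$ converge to the same limit. It solves the nonlinear equations on $\cM'$ and has Lipschitz constant at most $C$.

\step{Existence for $H^m$ data.}
The region $\cM'$ and all constants are uniform over the smooth configurations near the given one. Lemma \ref{L:approx} and the Arzel\`a--Ascoli theorem give a Lipschitz solution for the given data. The same region serves for nearby data, since the coordinates of Lemma \ref{L:collar} can be chosen to depend continuously on the embeddings.

A controlled quantity is bounded in $W^{1,r}(S)$ and is $C^{1/2}$ in $(u,\ub)$ with values in $L^r(S)$. By interpolation, it is H\"older continuous on $\cR^\pm$. So the trial states and their flows are bounded in $C^{1,\beta}(\cR^\pm)$, and along subsequences they converge in $C^1(\cR^\pm)$. The $L^2$ bounds on $\p^2U$ and on $\tau|\p^3U|\le C|Z^2\p U|$ pass to weak limits. This proves (b). It also shows that $p\in C^1$ and that $Bp=\lambda$ on $\cN$.

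\step{Necessity of the Riccati condition.}
Since $a_i\in L^1C^0(S)$, a bounded solution of \eqref{E:riccati} can always be continued, uniformly over the generators. In particular, $\lambda$ is finite on $\cN_T$ for small $T$. Suppose now that a Lipschitz solution exists on $\cM_{T,\delta}$. Whenever $\lambda$ is finite on $\cN_{T'}$, $T'\le T$, this solution agrees near $\cN_{T'}$ with the one constructed above. So $\lambda=Bp$ is bounded independently of $T'$, and it continues to all of $\cN_T$.

\step{Smooth data.}
Now $\Phi$ is smooth and no approximation is needed. We bound all derivatives of the iterates uniformly in $j$, allowing constants to depend on higher norms of the data and on $\delta$.

First consider the Taylor coefficients on $\cN$ from the proof of Proposition \ref{P:linear}. Those of order at most one do not depend on $j$. Suppose that those of order less than $l$ are bounded in $C^\infty$. Then so are the coefficient of order $l$ modulo $\Xi$ and the value of $\lambda_l$ on $S_0$. The transport equation takes the form
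\[
L\lambda_l^{(j+1)}=a\lambda_l^{(j+1)}+a'\lambda_l^{(j)}+a'',
\]
with coefficients bounded in $C^\infty$. Gr\"onwall's inequality and induction on $j$ bound $\lambda_l^{(j)}$ in $C^\infty$. Thus all derivatives are bounded on $\cN$.

Apply Lemma \ref{L:current} on all of $\Omega$, with only the weight $\varphi(\theta)$, to the pairs obtained after $l$ steps of Lemma \ref{L:diff}. Estimate elements of $\cK_l$ by integrating along $b$ and using \eqref{E:classes}. On a level set of $\sigma$, the squared $L^2$ norms of $\p^{l+1}U$ and $\p^{l+1}\Theta$ are then bounded by a constant plus the squared $L^2$ norms, over the past of that level set, of finitely many elements of $\cQ_l$.

In Lagrangian variables, these elements are sums of products of derivatives of the bounded functions $\p\bar U,\p\bar V,\p\Theta$, of total order at most $l$. The Gagliardo--Nirenberg inequalities hold for these functions on $\cR^\pm\cap\{\sigma'\le\sigma\}$, uniformly in $\sigma$ and up to additive constants. To see this, subtract the Taylor polynomials on $\cN$ and extend by zero to $\{\sigma'\ge-1,\ 0\le\pm z\le2,\ \tau<0\}$; the resulting domains satisfy a uniform cone condition. The same inequalities and Young's inequality absorb the mixed terms that arise in passing from $\p^{l+1}U$ to $\p^{l+1}\bar U$.

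Let $H_j(\sigma)$ be the squared piecewise $H^l$ norm of $(\p\bar V^{(j+1)},\p\Theta^{(j)})$ on $\cR\cap\{\sigma'\le\sigma\}$. We conclude that
\[
H_j(\sigma)\le C_l+C_l\int_0^\sigma(H_j+H_{j-1})\,dt .
\]
So $H_j$ is bounded independently of $j$, and the solution is piecewise smooth.

\step{The jumps.}
Let $l=1$, or let the data be smooth and $l\ge1$. Suppose that $U\in C^{l-1}$. Then $[\p^lU]=n^{\otimes l}\otimes(a_p,a_v,a_s)$, and the equations give $a_p=0$ and $\nu\cdot a_v=0$. Hence $|[\p^lU]|\approx|[\p^{l-1}(\omega,\p s)]|$. The transport equations in \eqref{E:second}, which survive the $C^1$ limit, give
\[
\big|b[\p^{l-1}(\omega,\p s)]\big|\le C\big|[\p^lU]\big| .
\]
So the jump vanishes along a flow line if and only if it vanishes at its initial point on $S_0$. This completes the proof of (c) and (d). \qed

\section{Failure of Existence for $H^3$ Data}\label{S:sharp}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
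Fix an entropy $s_0$, and define $\mu(p)>0$ by $\mu'/\mu=(1-\rho c\,\p_pc)/(\rho c^2)$ at $s=s_0$. Choose $p_0$ so that either $\mu'(p_0)\ne0$ or $\mu$ is constant near $p_0$. Let $c_0=c(p_0,s_0)$.

Let $S_0\subset\{t=0\}$ be a smooth convex sphere that contains the disc $\{x^3=0,\ |x'|\le2\}$, $x'=(x^1,x^2)$. Let $\cH,\Hb$ be short pieces of its two sound cones for the constant state $(p_0,0,s_0)$. We keep this state as data, except on the flat part $\{x^3=c_0t,\ |x'|\le2\}$ of $\cH$. There we set $s=s_0$ and $v=(v',c_0-c(p,s_0))$. The face remains null, with $L=\p_t+v'\cdot\nabla'$ in the coordinates $(t,x')$, and the constraint becomes
\begin{equation}\label{E:cont}
\p_t\mu(p)+\nabla'\cdot(\mu(p)v')=0 .
\end{equation}

Let $f(x')$ be radial, of mean zero, supported in the unit disc, and smooth away from the origin, with $\Delta'f=\log\log(1/|x'|)$ near the origin. Then $f\in H^3\cap C^1$ and $|x'|\,|\nabla'^2f|\le C$. The radial vectorfield $F$ with $\nabla'\cdot F=f$ is $H^4$, is supported in the unit disc, and is $O(|x'|)$. Let $a(t)$ be a small positive multiple of $e^{-1/t}$. If $\mu$ is locally constant, take $p=p_0+af$ and $v'=0$. Otherwise, define $p$ and $v'$ by
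\[
\mu(p)=\mu(p_0)+\mu'(p_0)\,a f,\qquad\mu(p)v'=-\mu'(p_0)\,a'F .
\]
In both cases \eqref{E:cont} holds. The data are $H^3\cap C^1$, smooth in $t$, and constant to infinite order at $t=0$.

Suppose that a Lipschitz solution exists. Use the coordinates $(u,t,x')$ with $u=c_0t-x^3\ge0$, and let indices $A,A'$ range over $(t,x')$. Put $\gamma^{\mu\nu}=g^{\mu\nu}/(\rho c^2)$, and mark values on $\cH$ with a ring. Then
\[
\mathring\gamma^{uu}=0,\qquad\mathring\gamma^{uA}=-(\rho c)^{-1}L^A,\qquad
\p_A(\mathring\gamma^{AA'}\p_{A'}\mathring p)=\rho^{-1}\Delta'\mathring p+O(1),
\]
where the last identity uses $v'=O(|x'|)$.

The right side of \eqref{E:wave} is bounded. Test that equation with $\varphi(t,x')\eta_h(u)$, where $\eta_h=h^{-1}\eta(\cdot/h)$, $\eta\in C_c^\infty(0,1)$, and $\int\eta=1$. In the terms containing $\eta_h'$ we may replace $\gamma$ by $\mathring\gamma$ at a cost of $O(\|\varphi\|_{L^1})$. Two integrations by parts give
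\[
\int\mathring\gamma^{uA}\p_Ap\,\varphi\,\eta_h'=\int\p_up\,\p_A(\mathring\gamma^{uA}\varphi)\,\eta_h .
\]
So, as $h\to0$, all terms with an index $u$ are $O(\|\varphi\|_{L^1}+\|L\varphi\|_{L^1})$. The remaining term converges to $\int\mathring\gamma^{AA'}\p_{A'}\mathring p\,\p_A\varphi$. Therefore
\[
\Big|\int\rho^{-1}\Delta'\mathring p\;\varphi\,dt\,dx'\Big|\le C\big(\|\varphi\|_{L^1}+\|L\varphi\|_{L^1}\big).
\]
Take $\varphi=\varphi_1(t)\varphi_2(x'/\varsigma)$, with nonnegative bump functions and $\varphi_1$ supported at small positive times. As $\varsigma\to0$, $L\varphi$ stays bounded, so the right side is $O(\varsigma^2)$. The left side is at least $C^{-1}\varsigma^2\log\log(1/\varsigma)$. This is a contradiction.
\end{proof}

\begin{remark}[Smooth data that violate the corner conditions]
On the same cones take $p=p_0$ and $v'=t\nabla'^\perp\Psi$, with $0\ne\Psi\in C_c^\infty(\{|x'|<1\})$. Then \eqref{E:cont} holds. By \eqref{E:jet}, the vorticity on $S_0$ is nonzero somewhere when computed from $\cH$, and zero when computed from $\Hb$. Theorem \ref{T:main} gives a piecewise smooth solution that is not $C^1$.
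\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} L. Abbrescia and J. Speck, \emph{Remarkable localized integral identities for $3D$ compressible Euler flow and the double-null framework}, arXiv:2003.02815.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CCT} A. Cabet, P. T. Chru\'sciel, and R. Tagne Wafo, \emph{On the characteristic initial value problem for nonlinear symmetric hyperbolic systems, including Einstein equations}, Dissertationes Math. 515 (2016); arXiv:1406.3009.
\bibitem{Gu} O. Gu\`es, \emph{Probl\`eme mixte hyperbolique quasi-lin\'eaire caract\'eristique}, Comm. Partial Differential Equations 15 (1990), 595--645.
\bibitem{Li} A. Lisibach, \emph{Characteristic initial value problem for spherically symmetric barotropic flow}, J. Hyperbolic Differ. Equ. 14 (2017).
\bibitem{Lu} J. Luk, \emph{On the local existence for the characteristic initial value problem in general relativity}, Int. Math. Res. Not. (2012), 4625--4678.
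\bibitem{LS} J. Luk and J. Speck, \emph{The hidden null structure of the compressible Euler equations and a prelude to applications}, J. Hyperbolic Differ. Equ. 17 (2020), 1--60.
\bibitem{Me} G. M\'etivier, \emph{Ondes soniques}, J. Math. Pures Appl. 70 (1991), 197--268.
\bibitem{MzH} H. M\"uller zum Hagen, \emph{Characteristic initial value problem for hyperbolic systems of second order differential equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 159--216.
\bibitem{Ra} J. Rauch, \emph{Symmetric positive systems with boundary characteristic of constant multiplicity}, Trans. Amer. Math. Soc. 291 (1985), 167--187.
\bibitem{Re} A. D. Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. Roy. Soc. London Ser. A 427 (1990), 221--239.
\bibitem{ST} M. Sabl\'e-Tougeron, \emph{Ondes de gradients multidimensionnelles}, Mem. Amer. Math. Soc. 106 (1993), no. 511.
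\bibitem{Se} P. Secchi, \emph{Well-posedness of characteristic symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. 134 (1996), 155--197.
\bibitem{Sp} J. Speck, \emph{A new formulation of the $3D$ compressible Euler equations with dynamic entropy: remarkable null structures and regularity properties}, Arch. Ration. Mech. Anal. 234 (2019), 1223--1279.
\bibitem{SY} J. Speck and S. Yu, \emph{The characteristic initial value problem for the 3D compressible Euler equations}, arXiv:2611.04201.
\bibitem{WYY} Y. Wang, S. Yu, and P. Yu, \emph{Constructing characteristic initial data for three dimensional compressible Euler equations}, arXiv:2508.15199.
\end{thebibliography}
\end{document}
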